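\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\title{Scattering of magnetic edge states at rough boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge state of the Landau Hamiltonian picks up a phase when it passes a bend of the boundary. Buchendorfer and Graf found the large field limit of this phase for $C^4$ boundaries. We prove that the limit holds for all rectifiable boundaries whose tangent angle satisfies $\int|\vt(s+t)-\vt(s)|^2ds=o(t)$, and that among $C^1$ boundaries it holds for no others. Between the first two Landau levels we determine the exact order of the error for each such boundary.
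\end{abstract}

\section{Introduction}

In a homogeneous magnetic field, a charged particle with energy between two Landau levels travels along the boundary of its domain, and in one direction only \cite{BP,FGW}. A bend cannot reflect it, but it can shift its phase and mix the bands. Buchendorfer and Graf \cite{BG} proved that for a $C^4$ boundary and a large field $B=\beta^2$ the mixing disappears and the phase shift becomes a universal multiple of the bending angle, up to an error $O(\beta^{-1+\varepsilon})$. We ask for which boundaries this limit holds, and at which rate. The answer is that the tangent needs half a derivative in the mean square sense. No curvature has to exist.

We first fix the setting. Let $\Omega\subset\R^2=\C$ be the domain to the left of a simple curve $\gamma$ with $\dot\gamma=e^{i\vt}$. Here $\vt\in L^2_{\rm loc}(\R)$ is real, and constant on each of the half-lines $\pm s\ge s_0$. The curvature $\kappa=\dot\vt$ is a distribution, and the bending angle is $\theta=\vt(+\infty)-\vt(-\infty)$. We assume that for some $c_0>0$ the wedges
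\[
\Omega_\pm=\{\gamma(s)+iu\dot\gamma(s)\mid \pm s>s_0,\ 0<u<c_0(|s|-s_0)\}
\]
are disjoint subsets of $\Omega$. For smooth curves this is the hypothesis $\theta\ne\pi$ of \cite{BG}. The Hamiltonians are
\[
H=(-i\beta^{-1}\nabla-\beta A)^2,\qquad
H_0=(-i\beta^{-1}\partial_s+\beta u)^2-\beta^{-2}\partial_u^2,
\]
on $\Omega$ and on the half-plane $u>0$ respectively, with Dirichlet conditions. The potential $A$ is linear, with $\nabla\wedge A=1$.

Set $\chi(s)=\int_0^sA\cdot\dot\gamma$, and extend $\chi$ to $\Omega_\pm$ so that $A-\nabla\chi=(-u,0)$ in the coordinates $(s,u)$. Let $J\psi=e^{i\beta^2\chi}j\psi$ on $\Omega_\pm$ and $J\psi=0$ elsewhere. Here $j$ is a cutoff with bounded derivatives which vanishes near the slanted side of each wedge and equals $1$ at distance $\ge1$ from it. Free wave packets have positive velocity and decay rapidly in $u$. By Cook's argument the wave operators
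\[
W_\pm=\slim_{t\to\pm\infty}e^{iHt}Je^{-iH_0t}
\]
therefore exist and are isometries. For smooth curves they are those of \cite{BG}, up to a gauge transformation.

After the scaling $x\to\beta x$ the fibers of $H_0$ are $-\partial_u^2+(k+u)^2$. Their eigenvalues $E_n(k)$ increase from $2n+1$ to $\infty$ \cite{BP}, and we denote the normalized eigenfunctions by $\psi_n$. At an energy $E\in(2N-1,2N+1)$ there are $N$ open channels, with momenta $k_0>\dots>k_{N-1}$ given by $E_n(k_n)=E$. In the basis
\[
\Phi_n=e^{ik_ns}\psi_n(u)/\psi_n'(0)
\]
the scattering operator $S=W_+^*W_-$ acts as an $N\times N$ matrix $S(E)$. The limit found in \cite{BG} is, by Lemma~\ref{l:weber} below,
\begin{equation}\label{phi}
S_\phi(E)=\diag(e^{i\phi_n}),\qquad \phi_n=-\frac{\theta}{3}\,(E-k_n^2).
\end{equation}

We measure the roughness of the boundary at the magnetic length by
\begin{equation}\label{defect}
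\cE(\beta)=\beta^2\int_0^{1/\beta}\!\!\int_\R|\vt(s+t)-\vt(s)|^2\,ds\,dt
\ \asymp\ \beta\int|\hat\kappa(q)|^2\min(\beta^{-2},q^{-2})\,dq .
\end{equation}
The second expression shows that $\cE(\beta)\to0$ if and only if
\begin{equation}\label{B}
\int_\R|\vt(s+t)-\vt(s)|^2\,ds=o(t)\qquad(t\downarrow0).
\end{equation}
For an interval $I$, let $\vt_I$ be the mean of $\vt$ on $I$ and
\[
\osc(I)^2=\frac1{|I|}\int_I|\vt-\vt_I|^2,\qquad \delta_*=\limsup_{|I|\to0}\osc(I).
\]
Then $\delta_*=0$ if $\vt$ is continuous. The same is true under \eqref{B}, because $\osc(I)^2\le\cE(1/|I|)$.

Our first result characterizes the boundaries for which the limit holds.

\begin{theorem}\label{t1}
If \eqref{B} holds, then
\begin{equation}\label{lim}
\slim_{\beta\to\infty}S=S_\phi .
\end{equation}
Conversely, there is an absolute constant $\delta_0>0$ such that \eqref{lim} implies \eqref{B} whenever $\delta_*<\delta_0$, in particular whenever $\vt$ is continuous.
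\end{theorem}

\begin{remark}
Condition \eqref{B} holds if $\gamma\in C^{1,\alpha}$ with $\alpha>1/2$, if $\kappa\in L^1$, or if $\vt\in H^{1/2}_{\rm loc}$. In the last case $\gamma$ need not be $C^1$. The condition fails at a corner. It also fails for $\vt=\zeta(s)\sum_{j\ge0}2^{-j/2}\cos 2^js$ with a small $\zeta\in C_0^\infty$, $\zeta\ne0$. Thus \eqref{lim} is false for some $C^{1,1/2}$ boundaries.
\end{remark}

The second result is quantitative and implies the first.

\begin{theorem}\label{t2}
Let $\Delta\subset(2N-1,2N+1)$ be a compact interval of positive length. There are $\delta_\Delta,c,C>0$, depending only on $\Delta$, such that the following holds if $\delta_*<\delta_\Delta$ and $\beta$ is large enough.
\begin{enumerate}
\item $\displaystyle\int_\Delta\|S(E)-S_\phi(E)\|^2\,dE\le C\cE(\beta)$.
\item If $\kappa\in L^1$, then
\[
\sup_{E\in\Delta}\|S(E)-S_\phi(E)\|\le C\cE(\beta)+C\sup_{|t|\le1/\beta}\|\kappa(\cdot+t)-\kappa\|_1 .
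\]
The right side tends to zero. It is $O(\beta^{-1})$ if $\kappa$ has bounded variation.
\item If $N=1$, then
\[
c\min(\cE(\beta),1)\le\|S-S_\phi\|_{L^2(\Delta)},\qquad
\sup_{E\in\Delta}|S(E)-S_\phi(E)|\le C\cE(\beta).
\]
\item If $N=1$ and $\kappa\in L^2$, then, uniformly on $\Delta$,
\[
S(E)=\exp i\Bigl(\phi_0+\frac{k_0(E-k_0^2)}{18\,\beta}\int\kappa^2+o(\beta^{-1})\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part 2 contains the norm estimate of \cite[Thm.~2]{BG} with $\varepsilon=0$. By \eqref{defect} and part 3, the error in the first gap is never $o(\beta^{-1})$ unless the boundary is straight, and it is $O(\beta^{-1})$ exactly when $\kappa\in L^2$. Since $k_0\to-\infty$ as $E\downarrow1$, part 4 shows that the constants cannot be uniform up to the lowest Landau level. We do not know whether the converse in Theorem~\ref{t1} survives without the bound on $\delta_*$, which excludes large corners.
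\end{remark}

We add some comments on earlier work. An expansion to all orders for smooth boundaries is derived heuristically in \cite[Sect.~5]{BG}, with proofs deferred to a thesis which we have not seen. In the smooth case the rate $\beta^{-1}$ and a term proportional to $\int\kappa^2$ are thus already predicted there. The analogous eigenvalue asymptotics in bounded domains are proved in \cite{GV} for $C^4$ boundaries and in \cite{FLRV} for smooth ones. Drouot \cite{Dr} constructs reflectionless states for a Dirac operator whose interface has a corner, without asymptotics for the phase.

Tubular coordinates are not available for our curves. We use instead an integral equation on the boundary, as Hornberger and Smilansky \cite{HS} did for magnetic billiards. Its spurious exterior solutions are removed by an absorbing term, in the spirit of \cite{BW}. The mean square bound rests on the analyticity of principal minors \cite{BC} and on an argument of the kind used for square integrable potentials in \cite{DK,De}.

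Sect.~\ref{s2} treats the straight boundary and Sect.~\ref{s3} the integral equation. Parts 1 and 2 of Theorem~\ref{t2} are proved in Sect.~\ref{s4}, parts 3 and 4 in Sect.~\ref{s5}. Kernel estimates and the case of parallel ends are in the Appendix.

\section{The straight boundary and the scattering phase}\label{s2}

From now on we work in the scaled variables. The field is $1$, the angle $\vt$ is replaced by $\vt(\cdot/\beta)$, and $\cE=\cE(\beta)$ is given by \eqref{defect} with $\beta=1$. We write $D=-i\,d/ds$.

Let $w$ be the solution of $w''=(x^2-E)w$ which decays at $+\infty$, chosen analytic in $E$ and real for real $E$. Its real zeros are the $k_n$, and $\psi_n(u)$ is proportional to $w(k_n+u)$.

\begin{lemma}\label{l:weber}
We have $E_n'(k_n)=\psi_n'(0)^2$ and $0<k_0'(E)<\dots<k_{N-1}'(E)$. The phase of \cite{BG}, namely $-\theta\langle\psi_n,(u^3+3u^2k_n+2uk_n^2)\psi_n\rangle/E_n'(k_n)$, equals \eqref{phi}.
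\end{lemma}

\begin{proof}
Drop the index $n$ and put $x=k+u$, $P=\psi'^2+(E-x^2)\psi^2$. Then
\[
P'=-2x\psi^2,\qquad (x^2P-2x\psi\psi'+\psi^2)'=(4Ex-6x^3)\psi^2 .
\]
Since $E'=2\langle x\rangle$, integration gives $E'=\psi'(0)^2$ and $6\langle x^3\rangle=(2E+k^2)E'$. Hence $\langle x^3-k^2x\rangle=E'(E-k^2)/3$, which is the last claim. Finally, $1/k_n'(E)$ is twice the mean of $x$ with respect to $w^2dx$ on $(k_n,\infty)$. This mean is positive and increases strictly with the lower limit.
\end{proof}

The first identity says that $f\mapsto\Phi f=\int\sum_nf_n(E)\Phi_n\,dE$ is an isometry up to a factor $\sqrt{2\pi}$.

Away from the Landau levels, the Green function of the Landau Hamiltonian in the plane is $G(x,x')=e^{i\int_{x'}^xA}g(|x-x'|)$, where the integral runs along the segment (see e.g.\ \cite{HS}). The function $g$ is a Whittaker function, analytic in $E$, and
\begin{equation}\label{radial}
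-g''-g'/r+r^2g/4=Eg\qquad(r>0).
\end{equation}
At infinity $g$ and its derivatives are $O(e^{-r^2/5})$. Near zero, $g+(2\pi)^{-1}\log r$ is a constant plus $O(r^2\log r)$, and this expansion may be differentiated.

In the gauge $(-u,0)$, the potential generated by a density $e^{ips}$ on the line $u=0$ is given by the Green function of the harmonic oscillator:
\begin{equation}\label{line}
e^{ips}\,w(p+u_+)\,w(u_--p)/\cW,\qquad u_\pm=\max(\pm u,0).
\end{equation}
Here $\cW=-w'(x)w(-x)-w(x)w'(-x)$ is a nonzero constant. For $p=k_n$ the potential equals $-\Phi_n$ in $u>0$ and \emph{vanishes} in $u<0$.

Setting $u=0$, we see that convolution with $g(|s|)$ has the symbol $m(p)=w(p)w(-p)/\cW$. With $M=w'/w$ we have
\begin{equation}\label{m}
m'=2mM+1,\qquad m'(k_n)=-1,\qquad m'''=4(p^2-E)m'+4pm .
\end{equation}
The zeros $-k_n$ of $m$ belong to edge states of the opposite half-plane. To remove them we fix $a\in(0,1)$ smaller than the distances between the $k_n$ for $E\in\Delta$, and set
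\[
\nu(p)=w(p)w(a-p)/\cW,\qquad \tilde m=m+i\nu^2 .
\]
By \eqref{line}, $\nu$ describes the potential at $u=-a$. For $E\in\Delta$ the only real zeros of $\tilde m$ are the $k_n$, and they are simple.

The logarithmic singularity of $g$ gives $|m(p)|\sim|\tilde m(p)|\sim1/(2|p|)$ at infinity in the strip $|\im p|\le1/2$. We may thus fix $\lambda\in(0,1/100)$ and a connected complex neighborhood $\cU$ of $\Delta$ with the following property: for $E\in\cU$ the $k_n$ are the only zeros of $\tilde m$ in $|\im p|\le2\lambda$, and $|\im k_n|\le\lambda/4$. Unless stated otherwise, constants depend on $\Delta$ only.

\section{The boundary equation and the wave operators}\label{s3}

For $s,s'\in\R$ let $I$ be the interval between them and
\[
r=|s-s'|,\qquad d=|\gamma(s)-\gamma(s')|,\qquad o=\osc(I).
\]
Let $\delta>\delta_*$ be small. Until Sect.~\ref{s:par} we assume that the two ends of $\gamma$ are not parallel. Then, for large $\beta$,
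\begin{equation}\label{G}
o\le\delta\quad\text{if }r\le1,\qquad\qquad d\ge\min(r/2,10\sqrt r).
\end{equation}
Indeed, there are $c_1,c_2>0$ depending on the curve such that $o\le\delta$, and so $d\ge r(1-o^2/2)\ge r/2$, for $r\le c_1\beta$, while $d\ge c_2r$ for $r\ge c_1\beta$. Only \eqref{G} will be used. It implies $o\le C\delta(1+r)$ for all $r$.

Let $\rho(q)=e^{-q^2}$, $\bar\vt=\rho(D)\vt$ and $\kappa_1=\rho(D)\kappa$. The local size of the perturbation is
\[
\omega(\sigma)=\Bigl(\int|\vt(t)-\bar\vt(\sigma)|^2e^{-\lambda|t-\sigma|/2}\,dt\Bigr)^{1/2}.
\]
From the definitions,
\begin{equation}\label{om}
\omega\le C\delta,\qquad\int\omega^2\le C\cE,\qquad
\omega(s)+|\bar\vt(s)-\bar\vt(\sigma)|\le Ce^{\lambda|s-\sigma|/4}\omega(\sigma).
\end{equation}
Moreover, $\omega$ decays like $e^{-\lambda|\sigma|/4}$ outside the bend. If $f$ is entire with Gaussian decay in horizontal strips, then $|f(D)\kappa|\le C_f\,\omega$.

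Consider the potential of a density $e^{i\chi}\mu$ on $\gamma$. By Stokes' theorem its boundary value is $e^{i\chi}L\mu$, where $L$ has the kernel
\[
L(s,s')=e^{-i\cA}g(d),\qquad
\cA=\frac12\int_{s'}^s\!dt\int_{s'}^t\!dt'\,\sin(\vt(t)-\vt(t')).
\]
Here $\cA$ is the signed area between the arc and its chord. We write $L=m(D)+V$. The parts of $V$ which are linear and quadratic in $\vt$ have the kernels
\begin{equation}\label{V12}
V_1=-i\cA_1g(r),\qquad V_2=-\tfrac12\cA_1^2g(r)-\tfrac12ro^2g'(r),
\end{equation}
where $\cA_1=\int_{s'}^s(t-\frac{s+s'}2)\vt(t)\,dt$.

We also evaluate the potential at the points $z(s)=\gamma(s)-iae^{i\bar\vt(s)}$. By \eqref{G} and \eqref{om} they have distance at least $a/2$ from $\gamma$ if $\delta$ is small. They form a connected set, and hence lie outside $\overline\Omega$. Let $\chi_z(s)=\chi(s)+\int_{\gamma(s)}^{z(s)}A$ and
\[
R(s,s')=e^{-i\chi_z(s)}G(z(s),\gamma(s'))e^{i\chi(s')},\qquad
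\tilde L=L+iR^*R=\tilde m(D)+U .
\]
For complex $E$ we read $R^*$ as $R(\bar E)^*$. We denote by $U_1$ the part of $U$ which is linear in $\vt$.

For $j=-1,0,1$ let $X^j$ be the space with the norms $\|f\|_{j,\sigma}=\|f/\cosh\lambda(\cdot-\sigma)\|_{H^j}$, which are equivalent for different $\sigma$. Put
\[
e_{n,\sigma}(s)=e^{ik_n(s-\sigma)},\qquad \Lambda_{n,\sigma}f=(\rho(D-k_n)f)(\sigma).
\]
The following estimates are proved in the Appendix.

\begin{lemma}\label{l:est}
Let $E\in\cU$. Write $e=e_{l,\sigma}$, $\Lambda=\Lambda_{n,\sigma}$, $\omega=\omega(\sigma)$ and $\|\cdot\|_j=\|\cdot\|_{j,\sigma}$. For small $\delta$,
\begin{align}
\|Uf\|_1&\le C\delta\|f\|_0,&\|Ue\|_1&\le C\omega,\label{e1}\\
|\Lambda Vf|&\le C\omega\|f\|_0,&|\Lambda(V-V_1)e|&\le C\omega^2.\label{e2}
\end{align}
Moreover,
\begin{gather}
\|(U-U_1)e\|_0\le C\delta\omega,\qquad|\Lambda(V-V_1)f|\le C\delta\omega\|f\|_0,\notag\\
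|\Lambda(V-V_1-V_2)e|\le C\delta\omega^2,\label{e3}\\
\|U_1e\|_0\le C\omega,\qquad|\Lambda V_1f|\le C\omega\|f\|_{-1},\qquad|\Lambda V_2e|\le C\omega^2.\label{e4}
\end{gather}
The bounds \eqref{e4} do not require \eqref{G}.
\end{lemma}

To a density $\mu$ we attach the amplitudes $b=(b_n)$ defined by
\begin{equation}\label{b}
b_n=-\frac{\rho(D-k_n)\,m(D)}{D-k_n}\,\mu .
\end{equation}
By \eqref{m}, $\mu=e_{l,\sigma}$ has $b_n(\sigma)=\delta_{nl}$. Let $K=\diag(k_n)$.

\begin{lemma}\label{l:sol}
Let $E\in\cU$, let $\delta$ be small, and let $h\in X^1$. The equation $\tilde L\mu=h$ has a unique solution $\mu\in X^0$ with prescribed $b(\sigma)$. It depends analytically on $E$, and
\begin{equation}\label{loc}
\Bigl\|\mu-\sum_nb_n(\sigma)e_{n,\sigma}\Bigr\|_{0,\sigma}+|(Db-Kb)(\sigma)|
\le C\omega(\sigma)|b(\sigma)|+C\|h\|_{1,\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
For $j=-1,0$ the map
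\begin{equation}\label{iso}
X^j\to X^{j+1}\oplus\C^N,\qquad\mu\mapsto(\tilde m(D)\mu,\,b(\sigma)),
\end{equation}
is an isomorphism, with bounds independent of $\sigma$. To see that $\tilde m(D)$ is onto, split the data smoothly into parts supported in $\pm(s-\sigma)\ge-1$ and divide their Fourier transforms by $\tilde m$ on the lines $\im p=\mp\lambda$. Splitting an element of the kernel in the same way and shifting the contour shows that the kernel is spanned by the $e_{n,\sigma}$.

By \eqref{e1}, the map for $j=0$ stays invertible when $U$ is added. The function $\xi=\mu-\sum b_n(\sigma)e_{n,\sigma}$ has zero amplitudes at $\sigma$ and solves $\tilde L\xi=h-U\sum b_n(\sigma)e_{n,\sigma}$. This gives the bound on $\xi$. Finally, $(D-k_n)b_n(\sigma)=-\Lambda_{n,\sigma}m(D)\xi$.
\end{proof}

Now let $E\in\Delta$ and $h=0$. By the lemma, $b$ solves a linear differential equation with coefficient $K+O(\omega)$. Hence the limits
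\[
b_\pm=\lim_{s\to\pm\infty}e^{-iKs}b(s)
\]
exist, $b_-$ may be prescribed, and $b_+=\Sigma(E)b_-$ with $\Sigma$ continuous. The difference $\mu-\sum b_{\pm,n}e^{ik_ns}$ decays exponentially at $\pm\infty$ in the $L^2$ sense. So does $R\mu$, since $\nu(k_n)=0$.

\begin{proposition}\label{p:stat}
For $E\in\Delta$ the matrix $\Sigma(E)$ is unitary and equals $S(E)$. Every solution $\mu\in X^0$ of $\tilde L\mu=0$ also satisfies $L\mu=0$.
\end{proposition}

\begin{proof}
Set
\[
\Psi(x)=\int G(x,\gamma(s))e^{i\chi(s)}\mu(s)\,ds+i\int G(x,z(s))e^{i\chi_z(s)}(R\mu)(s)\,ds .
\]
The densities are locally in $L^2$, so $\Psi$ is continuous and locally in $H^1$. It solves $(-i\nabla-A)^2\Psi=E\Psi$ in $\Omega$, and its boundary value is $e^{i\chi}\tilde L\mu=0$. Square integrable densities have square integrable potentials. Thus \eqref{line} and the Gaussian decay of $G$ give
\[
\Psi=-J\sum_n\bigl(1_{s<0}\,b_{-,n}+1_{s>0}\,b_{+,n}\bigr)\Phi_n+\Psi^{\rm rem},
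\]
where $\Psi^{\rm rem}$ is bounded in $L^2(\Omega)$ by $|b_-|$ times a constant independent of $E\in\Delta$.

Take $b_-=f(E)$ with $f\in L^2(\Delta,\C^N)$, and let $\Psi_f=\int_\Delta\Psi\,dE\in L^2(\Omega)$. This function satisfies the Dirichlet condition and is mapped to $\Psi_{Ef}\in L^2(\Omega)$ by the differential operator. By the Caccioppoli inequality it lies in the domain of $H$, and so $e^{-iHt}\Psi_f=\Psi_{e^{-iEt}f}$.

As $t\to\pm\infty$ the contribution of $\Psi^{\rm rem}$ tends to zero by the Riemann--Lebesgue lemma, and free states leave the region $\mp s>0$. Therefore
\[
-\Psi_f=W_-\Phi f=W_+\Phi\Sigma f .
\]
Since the $W_\pm$ are isometries, $\Sigma$ is unitary and equals $S$.

For the last claim let $T\to\infty$ in $\im\langle1_{[-T,T]}\mu,\tilde L\mu\rangle=0$. The operator $L$ is symmetric, and
\[
\iint(1_{s<T}-1_{s'<T})\,e^{-ik_ns}g(r)e^{ik_ls'}\,ds\,ds'=-im'(k_n)\delta_{nl}=i\delta_{nl},
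\]
because $m(k_n)=m(k_l)=0$. We obtain
\begin{equation}\label{flux}
\tfrac12(|b_+|^2-|b_-|^2)+\|R\mu\|_2^2=0 .
\end{equation}
Hence $R\mu=0$ and $L\mu=0$.
\end{proof}

The absorbing term has thus served only to construct $\mu$ and to prove \eqref{loc}. From $L\mu=0$ and \eqref{b} we get the exact equation
\begin{equation}\label{amp}
(D-k_n)b_n(\sigma)=\Lambda_{n,\sigma}V\mu .
\end{equation}

\section{The scattering matrix at large magnetic fields}\label{s4}

We compare $S$ with the scattering matrix $S_1$ of the Hermitian system
\begin{equation}\label{ode}
Dc=(K+\kappa_1(s)\Gamma)c,\qquad
\Gamma_{nn}=\frac{k_n^2-E}{3},\qquad
\Gamma_{nl}=\frac{e^{(k_n-k_l)^2}}{(k_n-k_l)^2}\quad(n\ne l).
\end{equation}
That is, $S_1$ maps the limit of $e^{-iKs}c(s)$ at $-\infty$ to its limit at $+\infty$. Since $\int\kappa_1=\theta$, the diagonal of $\Gamma$ alone would produce $S_\phi$.

\begin{proposition}\label{p:ode}
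For $E\in\Delta$ we have $\|S(E)-S_1(E)\|\le C\cE$.
\end{proposition}

\begin{proposition}\label{p:mean}
For small $\delta$,
\[
\int_\Delta\|S_1-S_\phi\|^2dE\le C\cE,\qquad
\sup_\Delta\|S_1-S_\phi\|\le C\cE+C\int|\dot\kappa_1| .
\]
\end{proposition}

Part 1 of Theorem~\ref{t2} follows at once, since it is trivial for $\cE\ge1$. For part 2, note that $\dot\kappa_1$ is the convolution of $\kappa$ with a Schwartz function of integral zero. Hence $\int|\dot\kappa_1|\le C\sup_{|t|\le1}\|\kappa(\cdot+t)-\kappa\|_1$, and it remains to undo the scaling.

We can also deduce the first half of Theorem~\ref{t1}. Under \eqref{B}, part 1 applies to every $\Delta$. It gives $(S-S_\phi)\Phi f\to0$ for all bounded $f$ supported in $\Delta$. Such states span a dense subspace, and $\|S\|\le1$.

\begin{proof}[Proof of Proposition~\ref{p:ode}]
If $\vt=y'=Y''$, then $\cA_1=\frac12(s-s')(y(s)+y(s'))-Y(s)+Y(s')$. Therefore $V_1=\frac12\{y,m'(D)\}+i[Y,m(D)]$, which means
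\begin{equation}\label{V1}
V_1e^{ik_ls}=e^{ik_ls}\,\ell_l(D)\kappa,\qquad
\ell_l(q)=\frac1{q^2}\Bigl(\frac{m(k_l+q)}q-\frac{m'(k_l+q)-1}2\Bigr).
\end{equation}
The function $\ell_l$ is entire, and by \eqref{m}
\[
\ell_l(0)=-\frac{m'''(k_l)}{12}=\frac{k_l^2-E}3,\qquad
\ell_l(k_n-k_l)=\frac1{(k_n-k_l)^2}\quad(n\neq l).
\]
Inserting \eqref{loc} and \eqref{e2} into \eqref{amp} gives
\[
(D-k_n)b_n=\sum_l(f_{nl}(D)\kappa)\,b_l+O(\omega^2|b|),\qquad
f_{nl}(q)=\rho(q+k_l-k_n)\ell_l(q).
\]
The functions $f_{nl}$ and $\Gamma_{nl}\rho$ agree at $q=k_n-k_l$. Thus
\[
Z_{nl}=\frac{\Gamma_{nl}\rho(D)-f_{nl}(D)}{D+k_l-k_n}\,\kappa
\]
is well defined and $O(\omega)$. The vector $\tilde b=(1+Z)b$ has the same asymptotes as $b$ and satisfies
\[
D\tilde b=(K+\kappa_1\Gamma)\tilde b+O(\omega^2|\tilde b|).
\]
The propagator of \eqref{ode} is unitary. Gronwall's lemma and \eqref{om} now give $\|S-S_1\|\le e^{C\cE}-1$. This suffices, because the left side is at most $2$.
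\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mean}]
We may assume $\cE\le1$. Recall that $|\kappa_1|\le C\delta$ and $\int\kappa_1^2\le C\cE$.

For the second bound let $\Gamma'_{nl}=\Gamma_{nl}/(k_n-k_l)$ for $n\ne l$ and $\Gamma'_{nn}=0$. Replacing $c$ by $(1+\kappa_1\Gamma')c$ removes the off-diagonal part of $\Gamma$, at the cost of a coefficient $O(|\dot\kappa_1|+\kappa_1^2)$. We conclude as above.

For the first bound, fix $1\le j\le N$. Let $\epsilon_n$ be the standard basis of $\C^N$, and let $c^{(n)}$ be the solution asymptotic to $e^{ik_ns}\epsilon_n$ at $-\infty$. Put $\epsilon=\epsilon_0\wedge\dots\wedge\epsilon_{j-1}$ and
\[
y(s)=\exp\Bigl(-i\sum_{n<j}\Bigl(k_ns+\Gamma_{nn}\int_{-\infty}^s\kappa_1\Bigr)\Bigr)\,c^{(0)}\wedge\dots\wedge c^{(j-1)} .
\]
Then $y(-\infty)=\epsilon$ and $Dy=(\hat K+\kappa_1\hat\Gamma)y$. The matrices $\hat K,\hat\Gamma$ are analytic in $E$ and Hermitian for real $E$, and $\hat K\epsilon=0$, $\langle\epsilon,\hat\Gamma\epsilon\rangle=0$. The matrix $\hat K$ is diagonal, and by Lemma~\ref{l:weber} its other entries have positive derivatives in $E$.

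Hence there is a rectangle in the upper half-plane, whose open base contains $\Delta$, in which
\[
\im\hat K\ge c\eta\ \text{ on }\epsilon^\perp,\qquad\|\im\hat\Gamma\|\le C\eta\qquad(\eta=\im E).
\]
Write $y=y_0\epsilon+y_\perp$. For small $\delta$,
\[
\tfrac12\tfrac d{ds}|y|^2\le-c\eta|y_\perp|^2+C\eta|\kappa_1|\,(|y_0|+|y_\perp|)\,|y_\perp|\le C\kappa_1^2|y|^2 .
\]
Thus $|y|\le1+C_1\cE$ throughout the closed rectangle. At a fixed interior point we have in addition
\[
\tfrac d{ds}|y_\perp|\le-c|y_\perp|+C|\kappa_1|,\qquad|\dot y_0|\le C|\kappa_1||y_\perp| .
\]
There $\|y_\perp\|_2\le C\cE^{1/2}$ by Young's inequality, and so $|y_0(+\infty)-1|\le C\cE$.

The function $\alpha_j(E)=y_0(+\infty)$ is analytic in a neighborhood of the rectangle, since $\kappa_1$ has Gaussian decay. We have shown that the harmonic function $1+C_1\cE-\re\alpha_j$ is nonnegative in the rectangle and is $O(\cE)$ at an interior point. The harmonic measure of that point dominates a multiple of $dE$ on $\Delta$. Therefore
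\[
\int_\Delta(1-\re\alpha_j)\,dE\le C\cE .
\]
For real $E$, $\alpha_j$ is the leading $j\times j$ minor of the unitary matrix $P=S_\phi^{-1}S_1$, so that
\[
|P\epsilon_0\wedge\dots\wedge P\epsilon_{j-1}-\epsilon|^2=2(1-\re\alpha_j).
\]
The columns of $P$ are orthonormal. Induction on $j$ thus gives $\|P-1\|^2\le C\sum_j(1-\re\alpha_j)$.
\end{proof}

\section{The second order approximation}\label{s5}

In this section $N=1$, and we drop the band index. For $E\in\cU$ let $\mu_\sigma$ be the solution of $\tilde L\mu=0$ with $b(\sigma)=1$, and set
\[
F(E)=\int\Lambda_\sigma V\mu_\sigma\,d\sigma-\phi .
\]
By \eqref{loc}, \eqref{e2} and \eqref{V1} the integrand is $\rho(D)\ell(D)\kappa+O(\omega^2)$. The first term has integral $\ell(0)\theta=\phi$. Hence $F$ is analytic, and by \eqref{amp}
\begin{equation}\label{F}
|F|\le C\cE\ \text{ on }\cU,\qquad S=e^{i(\phi+F)}\ \text{ on }\Delta .
\end{equation}
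In particular $F$ is real on $\Delta$, and the upper bound in part 3 follows. We next compute $F$ to leading order. Here $\cE$ is not assumed to be small.

\begin{proposition}\label{p:second}
For $E\in\Delta$ we have $F(E)=Q(E)+O(\delta\cE)$, where
\[
Q(E)=\frac1{2\pi}\int n_E(q)|\hat\kappa(q)|^2dq,\qquad
n_E(q)=\frac{M(k+q)+M(k-q)-kq^2}{2q^4}.
\]
\end{proposition}

\begin{lemma}\label{l:sign}
The function $n_E(q)$ is continuous in $(E,q)$, and
\[
n_E(0)=\frac{k(E-k^2)}{18},\qquad|n_E(q)|\le C\min(1,q^{-2})\quad(E\in\Delta).
\]
There is an absolute constant $c_1>0$ such that $n_E(q)\ge c_1|k|\min(1,q^{-2})$ whenever $k=k(E)\le-6$.
\end{lemma}

These statements complete the proofs of the theorems. If $\kappa\in L^2$, then $\cE=O(\beta^{-1})$ and $\delta$ may be taken arbitrarily small. In the original variables,
\[
\beta Q=\frac1{2\pi}\int n_E(q/\beta)|\hat\kappa(q)|^2dq\ \longrightarrow\ n_E(0)\int\kappa^2 .
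\]
This is part 4.

For the lower bound in part 3 we may assume $\cE>0$. Since $k\to-\infty$ as $E\downarrow1$, Lemma~\ref{l:sign} and \eqref{defect} provide an energy $E_*\in(1,2)$, independent of the curve, with $Q(E_*)-Q(2)\ge\cE$. Apply the preceding results to an interval containing $\Delta$, $E_*$ and $2$. For small $\delta$ the function $f=F/\cE$ then satisfies
\[
|f|\le C\ \text{ on }\cU,\qquad|f(E_*)-f(2)|\ge1/2 .
\]
The analytic functions with these properties form a compact family which contains no constant. So there is a subinterval of $\Delta$ of length at least $c$ on which $c\le|f'|\le C$. Changing variables there to $\cE f(E)$, we find
\[
\int_\Delta|e^{i\cE f}-1|^2dE\ge c\min(\cE,1)^2 ,
\]
as claimed. Finally, take $\Delta=[3/2,2]$ and apply $S-S_\phi$ to the state $\Phi1_\Delta$. The lower bound shows that \eqref{lim} forces $\cE(\beta)\to0$. This is the converse in Theorem~\ref{t1}.

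\begin{proof}[Proof of Proposition~\ref{p:second}]
1. \emph{Reduction to a quadratic form.} Let $\xi_\sigma=\mu_\sigma-e_\sigma$. It has zero amplitude at $\sigma$ and solves $\tilde m(D)\xi_\sigma=-Ue_\sigma-U\xi_\sigma$. Let $\eta_\sigma$ be the solution of $\tilde m(D)\eta_\sigma=-U_1e_\sigma$ with zero amplitude at $\sigma$. By \eqref{iso} with $j=-1$, \eqref{loc} and Lemma~\ref{l:est},
\[
\|\eta_\sigma\|_{-1,\sigma}\le C\omega(\sigma),\qquad
\|\xi_\sigma-\eta_\sigma\|_{-1,\sigma}\le C\delta\omega(\sigma).
\]
Using \eqref{e3} and \eqref{e4} we get
\[
\Lambda_\sigma V\mu_\sigma=\Lambda_\sigma V_1e_\sigma+\Lambda_\sigma(V_2e_\sigma+V_1\eta_\sigma)+O(\delta\omega(\sigma)^2).
\]
Hence $F=\tilde Q+O(\delta\cE)$, where $\tilde Q=\int\Lambda_\sigma(V_2e_\sigma+V_1\eta_\sigma)\,d\sigma$.

This is a quadratic form in $\vt$, and by \eqref{e4} it is bounded by $C\cE$ for every eventually constant $\vt$. So is $Q$, by Lemma~\ref{l:sign}. Moreover, $C_0^\infty$ is dense for the seminorm $\cE^{1/2}$, as one sees by cutting off slowly and mollifying. It therefore suffices to prove $\tilde Q=Q$ for $\vt\in C_0^\infty$.

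2. \emph{Small smooth bends.} Consider the curve with angle $h\vt$, where $\vt\in C_0^\infty$ and $h\to0$. It satisfies \eqref{G} with $\delta=O(h)$, so $S=1+ih^2\tilde Q+O(h^3)$. Here and below $\tilde Q,V_1,V_2$ refer to $\vt$.

On the other hand, let $e=e^{iks}$ and let $\mu$ be the solution with $b_-=1$. Then $\mu-e=O(h)$ in $X^0$. Integrating \eqref{amp} and using $\langle e,V_1e\rangle=\ell(0)\theta=0$ gives
\[
S-1=i\langle e,V\mu\rangle=ih^2\langle e,V_2e\rangle+ih\langle V_1e,\mu-e\rangle+O(h^3).
\]
By \eqref{m}, $\ell(q)=-q^{-2}m(k+q)(M(k+q)-1/q)$. Thus $V_1e=-m(D)\mu_1$, where
\[
\hat\mu_1(k+q)=q^{-2}\bigl(M(k+q)-1/q\bigr)\hat\kappa(q).
\]
This function is analytic in $|\im q|\le2\lambda$, so $\mu_1=O(e^{-2\lambda|s|})$. Since $L\mu=0$,
\[
\langle V_1e,\mu-e\rangle=-\langle\mu_1,m(D)\mu\rangle=\langle\mu_1,V\mu\rangle=h\langle\mu_1,V_1e\rangle+O(h^2).
\]
We conclude that $\tilde Q=\langle e,V_2e\rangle-\langle\mu_1,m(D)\mu_1\rangle$.

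3. \emph{Evaluation.} At fixed $x=s-s'$, Plancherel's theorem expresses $\int\cA_1^2\,ds$ and $\int o^2\,ds$ as integrals against $(2\pi)^{-1}q^{-4}|\hat\kappa(q)|^2dq$. The integrands are, respectively,
\[
\frac{x^2}2(1+\cos qx)-\frac{2x}q\sin qx+\frac2{q^2}(1-\cos qx),\qquad
q^2-\frac{2(1-\cos qx)}{x^2}.
\]
The Fourier transform of $rg'(r)$ is $-(pm)'$, which equals $k$ at $p=k$. By \eqref{radial}, that of $g'(r)/r$ may be taken to be $(p^2-E)m-m''/4$ in the presence of the factor $1-\cos qx$.

Write $[\,\cdot\,]$ for the even part in $q$ of an expression evaluated at $p=k+q$. The two terms of $V_2$ in \eqref{V12} and the term $-\langle\mu_1,m(D)\mu_1\rangle$ then contribute, in this order,
\begin{gather*}
\tfrac14m''(k)+\bigl[\tfrac14m''-m'/q+m/q^2\bigr],\\
-\tfrac12kq^2-\tfrac14m''(k)+\bigl[\tfrac14m''-(p^2-E)m\bigr],\\
-\bigl[m(M-1/q)^2\bigr]=\bigl[-mM^2+m'/q-m/q^2\bigr].
\end{gather*}
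From $m'=2mM+1$ and $M'=p^2-E-M^2$ we get $\frac12m''-(p^2-E)m-mM^2=M$. The sum of the three lines is therefore $[M]-kq^2/2=q^4n_E(q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sign}]
The only real pole of $M$ is $k$. The Riccati equation $M'=p^2-E-M^2$ gives
\[
M(k+q)=\frac1q+\frac{k^2-E}3q+\frac k2q^2+c_3q^3+\frac{k(E-k^2)}{18}q^4+\dots
\]
with some coefficient $c_3$. Also $M(p)=O(|p|)$ at infinity, by \eqref{m}. This proves the first statements.

Let $k\le-6$ and $q>0$. Put $M_+=[M]$, so that $q^4n_E=M_++|k|q^2/2$, and $y(q)=(-w(k+q)w(k-q))^{1/2}$. The Riccati equation yields
\[
(y^2M_+)'=2kq\,y^2,\qquad y''=(k^2+q^2-E-M_+^2)\,y .
\]
Suppose that $q\le1$ and $y''\ge y$ on $(0,q)$, as is the case for small $q$. Then $y/\sinh$ is increasing there, and
\[
|M_+(q)|\le\frac{2|k|}{\sinh^2q}\int_0^qt\sinh^2t\,dt\le|k|\Bigl(\frac{q^2}2-c_1q^4\Bigr).
\]
This in turn gives $y''/y\ge\frac34k^2-3>1$. By continuity the bound holds for all $q\le1$, which is the claim in that range.

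Now let $q\ge1$, and normalize $w$ to be positive on $(k,\infty)$. On that half-line,
\[
\bigl(e^{-x^2/2}(w'+xw)\bigr)'=(1-E)e^{-x^2/2}w<0 .
\]
The differentiated quantity vanishes at $+\infty$, so it is positive, and $M(k+q)\ge|k|-q$. Sturm comparison on $[k-q,k]$ with the constant potential $\alpha^2$, $\alpha=|k|+q$, gives
\[
-M(k-q)\le\alpha\coth\alpha q\le|k|+q+1/q .
\]
Hence $M_+\ge-3q/2$ and $q^4n_E\ge|k|q^2/4$.
\end{proof}

\section{Appendix}

\subsection{Kernel estimates}

We use two known results. The first is a standard consequence of the John--Nirenberg inequality:
\begin{equation}\label{JN}
\int_I|\vt-\vt_I|^3\le C\|\vt\|_{{\rm BMO}(I)}\int_I|\vt-\vt_I|^2 .
\end{equation}
The second is due to Coifman and Meyer \cite{CM}; see also \cite{Se}. If $\dot\gamma=e^{i\vt}$ with $\vt$ real and $\|\vt\|_{{\rm BMO}(\R)}$ small enough, then the principal value operator with kernel
\begin{equation}\label{CM}
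Z(s,s')=\frac{\dot\gamma(s)}{\gamma(s)-\gamma(s')}-\frac1{s-s'}
\end{equation}
has norm at most $C\|\vt\|_{{\rm BMO}}$ on $L^2(\R)$.

\begin{proof}[Proof of Lemma~\ref{l:est}]
1. \emph{A majorant.} Define $\varrho=\varrho(s,s')\ge o$ by
\[
\varrho^2=\omega(s)^2+|\vt(s)-\bar\vt(s)|^2+|\vt(s')-\bar\vt(s)|^2+\frac1r\int_I|\vt-\bar\vt(s)|^2 .
\]
Then
\begin{equation}\label{star}
\iint\varrho^2e^{-r}e^{-\lambda|s-\sigma|}\,ds\,ds'\le C\omega(\sigma)^2 .
\end{equation}
To see this, replace $\bar\vt(s)$ by $\bar\vt(\sigma)$ using \eqref{om}, and note that $r^{-1}e^{-r/2}$ has a finite integral over the pairs $(s,s')$ which enclose a given point.

If a kernel satisfies $|T|\le\varrho e^{-2r}$, then $|Tf(s)|^2\le\int\varrho^2e^{-r}ds'\int e^{-r}|f|^2ds'$. With \eqref{star} and $\omega\le C\delta$ this gives
\begin{equation}\label{T}
\|Tf\|_0\le C\delta\|f\|_0,\qquad\|Te\|_0\le C\omega,\qquad|\Lambda Tf|\le C\omega\|f\|_0 .
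\end{equation}
If $|T|\le o^2e^{-2r}$, then \eqref{star} gives $|\Lambda Te|\le C\omega^2$.

2. \emph{The kernel of $V$.} Let $o_3=r^{-1}\int_I|\vt-\vt_I|^3$. Then $o^3\le o_3\le C\delta(1+r)o^2$ by \eqref{JN}. We expand the sine in $\cA$ and the exponential in $d=|\int_Ie^{i(\vt-\vt_I)}|$ to obtain
\begin{gather*}
|\cA|+|\cA_1|\le Cr^2o,\qquad|\cA-\cA_1|\le Cr^2o_3,\\
0\le r-d\le\tfrac12ro^2,\qquad|r-d-\tfrac12ro^2|\le Cro_3 .
\end{gather*}
The first derivatives of $\cA$ and $\cA_1$ are $O(r\varrho)$, and those of $d-r$ are $O(\varrho)$.

By \eqref{G} we have $|g^{(j)}|\le Cr^{-j}e^{-10r}$ on $[d,r]$ for $j=1,2$. The same holds for $j=0$ with a factor $1+|\log r|$. Taylor's formula now gives
\begin{gather*}
|V|+|V_1|+|\partial_{s'}V_1|\le C\varrho e^{-2r},\qquad|V-V_1|+|V_2|\le Co^2e^{-3r},\\
|V-V_1-V_2|\le C\delta o^2e^{-2r}.
\end{gather*}
In particular $|V-V_1|\le C\delta\varrho e^{-2r}$. Separating the logarithmic part of $g$, we also get
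\begin{equation}\label{dV}
\partial_sV=-\frac1{2\pi}1_{r\le3}\re Z+O(\varrho e^{-2r}),\qquad|Z|\le C\varrho/r\quad(r\le3).
\end{equation}

3. \emph{The kernel of $R$.} With $x=\int_{s'}^se^{i(\vt(t)-\bar\vt(s))}dt$, Stokes' theorem gives
\[
R=e^{-i\cA+ia\re x/2}\,g(|x-ia|),\qquad|x-ia|\ge a/2 .
\]
Both $x-(s-s')$ and $\cA$ are $O(e^{2\lambda r}\omega(s))$. They differ from their linear parts by $O(e^{2\lambda r}\omega(s)^2)$. Let $R_0=\nu(D)$, and let $R_1$ be the linear part of $R$. Then
\begin{gather*}
|R-R_0|+|R_1|\le C\omega(s)e^{-3r},\qquad|R-R_0-R_1|\le C\omega(s)^2e^{-3r},\\
|\partial_{s'}(R-R_0)|\le C\varrho e^{-3r},\qquad|R|+|\partial_{s'}R|\le Ce^{-3r}.
\end{gather*}
This follows from Taylor's formula where $|x-(s-s')|\le a/2$. Elsewhere $\omega(s)\ge ce^{-2\lambda r}$, and each term may be estimated separately.

Composing kernels, we find that $U-V=i(R^*R-R_0^*R_0)$, its $s$-derivative and $U_1-V_1$ are $O(\varrho e^{-2r})$. Likewise $U-U_1=O(\delta\varrho e^{-2r})$. Step 1 now yields all claims of the lemma, except for the contribution of $Z$ to \eqref{e1}. The bound on $\Lambda V_1f$ is obtained by duality from those on $V_1$ and $\partial_{s'}V_1$. The estimates of the homogeneous terms $V_1,V_2,U_1$ did not use \eqref{G}.

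4. \emph{The singular integral.} Let $I_0$ be a unit interval and $s\in I_0$. By \eqref{dV} and \eqref{T}, and after a smooth cutoff, we need only consider $f$ supported in the tripled interval $3I_0$. Extend $\vt$ from $3I_0$ by repeated reflection. The extension has BMO norm $O(\delta)$, so \eqref{CM} gives $\|Zf\|_{L^2(I_0)}\le C\delta\|f\|_2$. Summing over unit intervals with the weights proves the first bound in \eqref{e1}.

For the second, let $f$ be Lipschitz, and rotate the curve so that $\bar\vt$ vanishes at the center $\sigma_0$ of $I_0$. Let $\mathcal C$ and $\mathcal H$ have the kernels $(\gamma(s)-\gamma(s'))^{-1}$ and $(s-s')^{-1}$. An integration by parts shows that
\[
Zf=\dot\gamma\,\mathcal C((1-\dot\gamma)f)+(\dot\gamma-1)\mathcal Hf
+\dot\gamma\int\log\frac{\gamma(s)-\gamma(s')}{s-s'}\,f'(s')\,ds' .
\]
Here the logarithm is $i\vt_I+O(o)$, the operator $\mathcal C$ is bounded on $L^2$, and $\mathcal Hf$ is a bounded function. Hence
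\[
\|Zf\|_{L^2(I_0)}\le C\|\vt\|_{L^2(3I_0)}\|f\|_{\rm Lip}\le C\omega(\sigma_0)\|f\|_{\rm Lip}.
\]
We apply this to the cutoffs of $e$ and $\bar e$, and sum using \eqref{om}.
\end{proof}

\subsection{Parallel ends}\label{s:par}

If the ends are parallel, the half-strip between them lies outside $\Omega$, and the second part of \eqref{G} fails for points facing each other across it. We show that their interaction is negligible. In this subsection the constants in exponents may depend on the unscaled curve.

Let $\zeta$ be a smooth step from $0$ to $1$ on $[2\beta s_0,2\beta s_0+1]$. Define $L^\circ$ and $R^\circ$ by multiplying the kernels of $L$ and $R$ by
\[
1-\zeta(s)\zeta(-s')-\zeta(-s)\zeta(s'),
\]
and let $\tilde L^\circ=L^\circ+iR^{\circ*}R^\circ$. Where this factor is nonzero, \eqref{G} holds. Where it differs from $1$, the interval $I$ contains the whole bend, so $o^2\ge c/r$, while all kernels involved are $O(e^{-5r})$. Thus Lemmas~\ref{l:est} and \ref{l:sol} hold for the modified operators.

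Let $E\in\Delta$. Let $\mathcal B$ be the space of densities
\[
\sum_{n,\pm}b_{\pm,n}1_{\pm s>0}\,e^{ik_ns}+\eta,\qquad e^{\lambda|s|/8}\eta\in L^2,
\]
and let $\mathcal B'=e^{-\lambda|s|/8}H^1$. We have $\int\omega\le C\beta$. By \eqref{loc} and Gronwall's lemma, the equation $\tilde L^\circ\mu=h\in\mathcal B'$ with prescribed $b_-$ has a solution in $\mathcal B$ of norm at most $e^{C\beta}(|b_-|+\|h\|_{\mathcal B'})$.

The deleted kernels and their derivatives are $O(e^{-c\beta^2-c(|s|-|s'|)^2})$. By \eqref{line}, the potential of $e^{ik_ns}$ on the complete line through one end vanishes on the side where the other end lies. Consequently $\tilde L-\tilde L^\circ$ maps $\mathcal B$ to $\mathcal B'$ with norm $O(e^{-c\beta^2})$.

Let $\mu^\circ$ solve $\tilde L^\circ\mu^\circ=0$ with $|b_-|=1$. A Neumann series gives a solution of $\tilde L\mu=0$ with the same $b_-$ and with $\|\mu-\mu^\circ\|_{\mathcal B}=O(e^{-c\beta^2})$. The proof of Proposition~\ref{p:stat} shows that $S$ is unitary and that $b_+=Sb_-$ for $\mu$. The square integrability of $\Psi^{\rm rem}$ again uses the vanishing in \eqref{line}.

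Identity \eqref{flux} holds for $\mu^\circ$ and $R^\circ$, and now gives $\|R^\circ\mu^\circ\|_2=O(e^{-c\beta^2})$. Interpolating with the weighted bound $e^{C\beta}$, we find $\|L^\circ\mu^\circ\|_1=O(e^{-c\beta^2})$. So $\mu^\circ$ satisfies \eqref{amp}, with $V^\circ=L^\circ-m(D)$ in place of $V$, up to a term of that size in $L^1$.

Sects.~\ref{s4} and \ref{s5} therefore apply to the modified operators, with an additional error $O(e^{-c\beta^2})$ in $S$. In \eqref{F} we replace $F(E)$ by $\frac12(F(E)+\overline{F(\bar E)})$, which causes an error of the same size on $\Delta$. Since $\cE\ge c/\beta$, these errors do not affect Theorem~\ref{t2}.

\end{document}
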